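\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\st}{\mathrm{star}}

\title{Cocompact cubulations of finitely presented diagram groups and a Tits alternative}
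\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a finitely presented diagram group either contains Thompson's group $F$ or is the fundamental group of a compact Squier complex, and so of a compact special cube complex. In particular, such a group is residually finite, or linear, exactly when it does not contain $F$. The same method determines which finitely generated right-angled Artin groups are diagram groups. Finally, we show that every subgroup of a diagram group either embeds into $F$ or is SQ-universal, which solves a problem of Guba and Sapir.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cP$ be a semigroup presentation and $w$ a word. The \emph{Squier complex} $S(\cP,w)$ has a vertex for each word equal to $w$ modulo $\cP$, and an $n$-cube for each way of applying $n$ relations to disjoint subwords. Its universal cover, the \emph{Farley complex}, is a CAT(0) cube complex \cite{Far03}.

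\begin{definition}
A \emph{diagram group} is a group isomorphic to $D(\cP,w)=\pi_1(S(\cP,w))$ for some $\cP$ and $w$. It is a \emph{cocompact diagram group} if $\cP$ and $w$ can be chosen so that $S(\cP,w)$ is compact.
\end{definition}

\noindent
The theory of these groups was developed by Guba and Sapir \cite{GS97}. Examples include Thompson's group $F$, the wreath product $\Z\wr\Z$ and many right-angled Artin groups. The cocompact ones are much better understood than the others. Genevois proved that compact Squier complexes are special in the sense of Haglund and Wise \cite{Gen18}. By studying contracting isometries, he then showed in \cite{Gen20} that a cocompact diagram group is a direct product of cyclic and acylindrically hyperbolic groups, and hence is free abelian or SQ-universal. He also pointed out a basic difficulty in the general case: the Farley complex depends on the presentation, and a badly chosen one may hide the geometry of the group. This leads to:

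\begin{question}\label{Q1}
Which diagram groups are cocompact? Which ones are fundamental groups of compact special cube complexes?
\end{question}

\noindent
The second half is asked in \cite[Question 1.1]{Gen18}. There are two obvious necessary conditions: the group must be finitely presented, and it cannot contain $F$. Our main theorem states that they are sufficient.

\begin{thm}\label{main1}
Let $G$ be a diagram group. The following statements are equivalent:
\begin{itemize}
	\item[(i)] $G$ is a cocompact diagram group;
	\item[(ii)] $G$ is the fundamental group of a compact special cube complex;
	\item[(iii)] $G$ is finitely presented and does not contain $F$;
	\item[(iv)] every element of $G$ has a finitely generated centraliser, and $G$ does not contain $F$.
\end{itemize}
\end{thm}

\noindent
Thus, among finitely presented diagram groups, $F$ is the only obstruction to a long list of properties.

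\begin{cor}\label{cor1}
For a finitely presented diagram group, each of the following properties is equivalent to not containing $F$: being residually finite; being linear; embedding into a right-angled Artin group; acting geometrically on a CAT(0) space; having finite cohomological dimension; not containing $\Z\wr\Z$.
\end{cor}

\noindent
In \cite[Section 6]{Gen25}, it is conjectured that a diagram group embeds into a right-angled Artin group if and only if it does not contain $\Z\wr\Z$, and it is asked whether a diagram group which does not contain $F$ is linear or residually finite. Corollary \ref{cor1} settles both problems positively for finitely presented groups. This hypothesis cannot be weakened to finite generation: as we observe in Example \ref{ex:bullet}, a classical diagram group is then a counterexample to both.

\medskip \noindent
Theorem \ref{main1} also turns the results of \cite{Gen20} on cocompact groups into statements which do not refer to a presentation.

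\begin{cor}\label{cor2}
Let $G$ be a finitely presented diagram group which does not contain $F$. Then $G$ is a direct product of finitely many cyclic or acylindrically hyperbolic diagram groups. If $G$ is acylindrically hyperbolic, then it can be represented as a diagram group so as to contain a contracting isometry of the Farley complex.
\end{cor}

\noindent
The closest predecessor of Theorem \ref{main1} is Genevois' theorem that a diagram group without $\Z^2$ is free \cite{Gen17}. Its proof cuts the Squier complex along its leftmost hyperplanes, an idea developed further in \cite[Section 5]{Gen18} and which we also use. More recently, Golan \cite{Gol26} considered the finitely generated closed subgroups of $F$ with finitely many orbits of dyadic points. These are diagram groups over their Stallings cores, and she proved that they are finitely presented exactly when the core has finitely many homotopy classes of paths. In this case they contain $F$, so they lie on the other side of our dichotomy.

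\medskip \noindent
In our situation, no such finiteness can be expected from the given presentation. For instance, if $\cP=\langle a,b,p \mid a=ap,\ b=pb\rangle$, then $D(\cP,ab)$ is cyclic but $S(\cP,ab)$ is infinite. So the proof of Theorem \ref{main1} discards the presentation and builds a new one from a family of subgroups, which we call \emph{right centralisers}. The construction applies to any group with a suitable family of splittings (Proposition \ref{prop:realisation}). In particular, it produces new diagram groups, and it allows us to prove:

\begin{thm}\label{main2}
Let $\Gamma$ be a finite simplicial graph. The right-angled Artin group $A(\Gamma)$ is a diagram group if and only if $\Gamma$ is a comparability graph with no induced cycle of length at least five.
\end{thm}

\noindent
Here, the \emph{comparability graph} of a poset joins two distinct elements when they are comparable. It was known that $A(\Gamma)$ is a diagram group if $\Gamma$ is a tree \cite{GS06b} or the complement of an interval graph \cite{Gen18}, and that it is not if $\Gamma$ is an odd cycle of length at least five \cite[Theorem 30]{GS99}. The general problem is recorded in \cite{Gen18} as being open already for even cycles.

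\medskip \noindent
Our last result requires no finiteness assumption. It extends the dichotomy ``free abelian or SQ-universal'' of \cite{Gen20} to all the subgroups of all diagram groups. Recall that a group is \emph{SQ-universal} if every countable group embeds into one of its quotients.

\begin{thm}\label{main3}
A subgroup of a diagram group either embeds into $F$ or is SQ-universal.
\end{thm}

\noindent
The two cases exclude each other because $F$ has no non-abelian free subgroup \cite{BS85}. Guba and Sapir proved that a subgroup of a diagram group with no non-abelian free subgroup is an extension of a free abelian group by a subgroup of $F$, and they asked whether it embeds into $F$ \cite[Theorem 6.6 and Problem 6.5]{GS06b}; the question is repeated in \cite[Section 6]{Gen25}. Theorem \ref{main3} answers it positively. For instance, the solvable (resp.\ amenable) subgroups of diagram groups are, up to isomorphism, exactly the solvable (resp.\ amenable) subgroups of $F$.

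\medskip \noindent
Section 2 contains the background on diagram groups and right-angled Artin groups. In Section 3, we introduce right centralisers and show that they are finitely generated when the group is finitely presented. Theorem \ref{main1} and its corollaries are proved in Section 4, and Theorem \ref{main2} in Section 5. Section 6, which depends only on Section 2, is dedicated to Theorem \ref{main3}. Statements from \cite{GS06b,Gen18,Gen20,Gen25} are quoted from the arXiv versions.

\section{Preliminaries}

\paragraph{Cube complexes.}
Convexity always refers to the combinatorial metric. We use the following standard facts; see \cite{HW08} and \cite[Section 2]{Gen20}. A local isometry from a connected nonpositively curved cube complex to a CAT(0) cube complex is an embedding with convex image. Say that a hyperplane \emph{splits} a set of vertices if it separates two of them. The hyperplanes crossing the convex hull of a set of vertices are those which split it. Finally, if $Y$ is a convex subcomplex, a hyperplane separates the projections of two vertices onto $Y$ if and only if it separates these vertices and crosses $Y$.

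\paragraph{Directed $2$-complexes.}
A \emph{directed $2$-complex} $K$ \cite{GS06a} is a directed graph together with a set of \emph{cells}. Each cell $f$ has two \emph{sides} $\tp(f)$ and $\bt(f)$, which are non-empty paths with the same endpoints. Paths in $K$ are always directed, and we write $s(\cdot)$ and $t(\cdot)$ for the initial and terminal vertices of an edge, a path or a cell.

Given two vertices $x,y$, let $\Sq(K;x,y)$ be the cube complex whose $n$-cubes are the sequences $p_0f_1p_1\cdots f_np_n$ running from $x$ to $y$, where the $f_i$ are cells and the $p_i$ are possibly empty paths. The faces of such a cube are obtained by replacing some of the $f_i$ with one of their sides. In particular, the vertices of $\Sq(K;x,y)$ are the paths from $x$ to $y$.

A semigroup presentation $\cP=\langle \Sigma\mid\mathcal{R}\rangle$ is a directed $2$-complex with one vertex, and $S(\cP,w)$ is the component of the corresponding cube complex which contains $w$. As usual, we assume that $\mathcal R$ never contains both $u=v$ and $v=u$. We do not assume that $\cP$ is finite.

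\paragraph{The universal $2$-cover.}
Fix a diagram group $G=D(\cP,w)$. We will work with the following object, constructed by Guba and Sapir.

\begin{thm}\emph{\cite[Sections 7 and 8]{GS06a}}
There exist a directed $2$-complex $T$, whose edges and cells are compatibly labelled by $\Sigma$ and $\mathcal{R}$, and a path $\omega$ in $T$ labelled by $w$, from a vertex $\iota$ to a vertex $\tau$, such that:
\begin{itemize}
	\item[(T1)] $T$ is the union of subcomplexes $T_0\subset T_1\subset\cdots$, where $T_0=\omega$ is a simple arc and $T_{n+1}$ is obtained from $T_n$ by adding cells; each of these cells has one side in $T_n$, and its other side is a new simple arc attached only by its endpoints;
	\item[(T2)] each non-empty $\Sq(T;x,y)$ is connected, and $\Sq(T;\iota,\tau)$ is simply connected;
	\item[(T3)] for every relation $u=v$ of $\mathcal{R}$, a path labelled by $u$ (resp.\ $v$) is the top (resp.\ bottom) side of exactly one cell labelled by this relation.
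\end{itemize}
\end{thm}

\noindent
Write $x\le y$ if there is a path from $x$ to $y$ in $T$. By (T1), this is a partial order with minimum $\iota$ and maximum $\tau$, and $s(e)<t(e)$ for every edge $e$. For $x\le y$, let $T[x,y]$ be the subcomplex spanned by the interval $[x,y]$, and set $X(x,y)=\Sq(T;x,y)$.

By (T2) and (T3), reading labels identifies $X=X(\iota,\tau)$ with the universal cover of $S(\cP,w)$. So $X$ is the Farley complex, and $G$ acts freely and transitively on the vertices of $X$ with a given label. For $g\in G$, (T1) and (T3) provide a unique label-preserving map $T\to T$ sending $\omega$ to $g\omega$. This defines an action of $G$ on $T$, fixing $\iota$ and $\tau$, which induces the action on $X$.

The paths passing through a vertex $x$ span a subcomplex
$$X_x\simeq X(\iota,x)\times X(x,\tau)$$
of $X$. It is connected and locally convex, hence convex. Similarly, (T2) shows that the edges $p_0fp_1$ of $X$ involving a given cell $f$ form a single hyperplane. We identify the cells of $T$ with the hyperplanes of $X$ in this way.

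\begin{definition}
For a vertex $x$ of $T$, let $L_x\le G$ be the pointwise stabiliser of $T[x,\tau]$, and $R_x\le G$ the pointwise stabiliser of $T[\iota,x]$.
\end{definition}

\noindent
One should think of these subgroups as supported on the left and on the right of $x$. Notice that $R_\iota=G$ and $R_\tau=\{1\}$, and that $x\le y$ implies $L_x\le L_y$ and $R_y\le R_x$.

\begin{lemma}\label{lem:stab}
An element of $G$ which fixes a path from $x$ to $y$ fixes $T[x,y]$ pointwise. For every vertex $x$, we have $\stab(x)=L_x\times R_x$.
\end{lemma}

\noindent
\textbf{Proof.} By (T3), an element fixing a path fixes every cell having a side in this path, and so it fixes the other side. Since $X(x,y)$ is connected, the first assertion follows.

Let $g\in\stab(x)$, and let $pq$ be a path from $\iota$ to $\tau$ with $t(p)=x$. The path $(gp)q$ has the same label, so it is the image of $pq$ under some $g_1\in G$. Then $g_1$ fixes $q$ and $g_1^{-1}g$ fixes $p$, hence $g\in L_xR_x$. The subgroups $L_x$ and $R_x$ are normal in $\stab(x)$, and they intersect trivially because $G$ acts freely on $X$. $\square$

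\paragraph{Cuts.}
Let $x<y$. A \emph{cut} of $[x,y]$ is a downward closed subset $N$ of $[x,y]$ which contains $x$ but not $y$. An edge or a cell $c$ of $T[x,y]$ \emph{leaves} $N$ if $s(c)\in N$ and $t(c)\notin N$. A path from $N$ to $[x,y]\setminus N$ contains exactly one edge leaving $N$. Let $\Lambda(N)$ be the graph whose vertices are the edges leaving $N$ and whose edges are the cells leaving $N$, a cell joining the leaving edges of its two sides. A subgroup of $G$ preserving $x$, $y$ and $N$ acts on $\Lambda(N)$ without inversions. The next lemma is a variant of the decompositions used in \cite{Gen17,Gen18}.

\begin{lemma}\label{lem:tree}
The graph $\Lambda(N)$ is a tree.
\end{lemma}

\noindent
\textbf{Proof.} Sending a path to its leaving edge defines a cubical map $X(x,y)\to\Lambda(N)$. Indeed, a cube involves at most one cell leaving $N$, and the other cells do not affect the leaving edge. This map is onto, and the preimage of a vertex $e$ is the connected complex $X(x,s(e))\times X(t(e),y)$. So $\Lambda(N)$ is connected and each of its loops is the image of a loop. But $X(x,y)$ is simply connected, because extending its paths by a fixed prefix and a fixed suffix embeds it as a convex subcomplex of $X$. $\square$

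\paragraph{Right-angled Artin groups.}
Let $\Gamma$ be a possibly infinite simplicial graph. The group $A(\Gamma)$ is generated by the vertices of $\Gamma$, with the relations that adjacent vertices commute. A set of vertices $W$ generates a right-angled Artin group $A(W)$, and killing the other vertices defines a retraction $\pi_W:A(\Gamma)\to A(W)$.

Two non-commuting elements of $A(\Gamma)$ generate a free group \cite{Bau81}. Moreover, $A(\Gamma)$ is bi-orderable \cite{DT92}. Hence it is torsion-free, no non-trivial element is conjugate to its inverse, and an element has the same centraliser as its non-zero powers.

The \emph{support} $\supp(a)$ of an element $a$ is the set of vertices appearing in a cyclically reduced conjugate of $a$. If $a\neq1$, we can write $a=bz_1^{k_1}\cdots z_m^{k_m}b^{-1}$, where the $z_i$ are cyclically reduced, are not proper powers, and have as supports the factors of the maximal decomposition of $\supp(a)$ as a join. The elements $bz_i^{\pm1}b^{-1}$ depend only on $a$; they are its \emph{pure factors}.

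\begin{thm}\label{thm:servatius}\emph{\cite{Ser89}}
The centraliser of $a$ is $b\left(\langle z_1\rangle\times\cdots\times\langle z_m\rangle\times A(W)\right)b^{-1}$, where $W$ is the set of vertices adjacent to all the vertices of $\supp(a)$.
\end{thm}

\noindent
Consequently, if $z$ and $z'$ are pure factors of two commuting elements, then they commute, and either $z'=z^{\pm1}$ or every vertex of $\supp(z)$ is adjacent to every vertex of $\supp(z')$.

\section{Right centralisers}

In this section, $G=D(\cP,w)$ is an arbitrary diagram group.

\subsection{Endpoints of a subgroup}

For a subgroup $H\le G$, let $\cE(H)$ be the set of cells of $T$ which, as hyperplanes, split every $H$-orbit of vertices of $X$. Clearly, $H'\le H$ implies $\cE(H')\subset\cE(H)$.

\begin{prop}\label{prop:endpoints}
Let $H\le G$ be non-trivial and finitely generated. Then $\cE(H)$ is a non-empty finite union of $H$-orbits, and the vertices
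$$\ell(H)=\min\{s(f)\mid f\in\cE(H)\},\qquad r(H)=\max\{t(f)\mid f\in\cE(H)\}$$
exist. Moreover, $H\le R_x$ if and only if $x\le\ell(H)$, and $H\le L_x$ if and only if $r(H)\le x$.
\end{prop}

\noindent
\textbf{Proof.} A hyperplane splitting an orbit $Hp$ has an $H$-translate separating $p$ from $hp$ for some generator $h$. So these hyperplanes form finitely many $H$-orbits. Choose $p$ minimising their number, and let $Y$ be the convex hull of $Hp$. If $q$ is any vertex and $q'$ its projection onto $Y$, then the hyperplanes splitting $Hq'$ are those which split both $Hq$ and $Hp$. By minimality, every hyperplane splitting $Hp$ splits $Hq$. Therefore, $\cE(H)$ is the set of hyperplanes crossing $Y$. As $H$ acts freely, $Y$ is not a single vertex.

Let $\alpha$ be the longest common prefix of the paths which are vertices of $Y$. It is fixed by $H$, so $H\le R_{t(\alpha)}$. Since $Y$ is connected, it contains two adjacent paths in which $\alpha$ is followed by different edges. They can be written as $p_0\tp(f)p_1$ and $p_0\bt(f)p_1$ with $f\in\cE(H)$. By (T1), the sides of $f$ begin with different edges, hence $p_0=\alpha$ and $s(f)=t(\alpha)$.

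Now suppose $H\le R_x$, and fix a path $\beta$ from $\iota$ to $x$. The paths beginning with $\beta$ span a connected $H$-invariant subcomplex, crossed only by cells of $T[x,\tau]$. So $x\le s(f')$ for every $f'\in\cE(H)$. Applied to $x=t(\alpha)$, this shows that $\ell(H)$ exists and equals $t(\alpha)$. In general, it shows that $H\le R_x$ implies $x\le\ell(H)$. The converse holds since $H\le R_{\ell(H)}$. The statements about $r(H)$ are symmetric. $\square$

\medskip \noindent
Notice that $\ell(H)<r(H)$, and that $\ell(gHg^{-1})=g\ell(H)$ and $r(gHg^{-1})=gr(H)$ for every $g\in G$. For an element $g\neq1$, we write $\cE(g)$, $\ell(g)$, $r(g)$ for the objects associated to $\langle g\rangle$.

For a vertex $v\neq\iota$, let $\Lambda_v$ be the tree associated to the cut $[\iota,v]\setminus\{v\}$ of $[\iota,v]$. Its vertices and edges are the edges and cells of $T$ ending at $v$.

\begin{lemma}\label{lem:loxodromic}
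A non-trivial finitely generated subgroup $H\le L_v$ fixes a vertex of $\Lambda_v$ if and only if $r(H)<v$. If $r(H)=v$, then some $g\in H$ is loxodromic on $\Lambda_v$, and $r(g)=v$.
\end{lemma}

\noindent
\textbf{Proof.} If $H$ fixes an edge $e$ of $T$ ending at $v$, then it fixes a path from $s(e)$ to $\tau$, so $r(H)\le s(e)<v$. Conversely, if $r(H)<v$, then $H$ fixes the last edge of any path from $r(H)$ to $v$. The second assertion follows, since a finitely generated group acting on a tree without fixed point contains a loxodromic element \cite[\S I.6.5]{Ser80}. $\square$

\subsection{Finite generation}

\begin{definition}
The \emph{right centraliser} of a finitely generated subgroup $H\le G$ is $R(H)=R_{r(H)}$ if $H$ is non-trivial, and $R(H)=G$ otherwise.
\end{definition}

\noindent
By Proposition \ref{prop:endpoints}, an element $g\neq1$ belongs to $R(H)$ if and only if $H\le L_{\ell(g)}$. Hence
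\begin{equation}\label{eq:R}
R(H)\cap R(H')=R(\langle H,H'\rangle),\qquad R(H)\cap H=\{1\}.
\end{equation}
So the family of right centralisers is stable under finite intersections. It is also stable under conjugation. The following proposition is the only place where finite presentability is used. Its proof is inspired by Dunwoody's tracks \cite{Dun85}.

\begin{prop}\label{prop:fg}
Suppose that $G$ is finitely presented, or that every element of $G$ has a finitely generated centraliser. Then every right centraliser is finitely generated.
\end{prop}

\noindent
\textbf{Proof.} In both cases $G$ is finitely generated. By Lemma \ref{lem:loxodromic}, any other right centraliser has the form $R_v$, where $v=r(g)$ for some $g\in L_v$ which is loxodromic on $\Lambda_v$. The centraliser of $g$ fixes $v$ and contains $R_v$, so it surjects onto $R_v$ by Lemma \ref{lem:stab}. This settles the second case.

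\medskip \noindent
From now on, suppose $G$ finitely presented. Let $f$ be a cell which, as an edge of $\Lambda_v$, lies on the axis of $g$, and let $p$ be a vertex of $X_v$. The cells $g^nf$, $n\in\Z$, are pairwise distinct. Under the equivariant map $X_v\to X(\iota,v)\to\Lambda_v$, the edges sent onto $f$ are exactly those dual to the hyperplane $f$. Therefore, this hyperplane separates $g^np$ from $g^{-n}p$ for every large $n$.

Let $\mathcal{C}$ be the Cayley $2$-complex of a finite presentation of $G$. Let $E$ be the set of those edges of $\mathcal{C}$ whose endpoints $k,k'$ are such that $f$ separates $kp$ from $k'p$. Declare two elements of $E$ adjacent if they lie on the boundary of a common $2$-cell. This turns $E$ into the vertex set of a locally finite graph. The group $\stab(f)$ acts freely on $E$. It has finitely many orbits, because, for each generator $a$, only finitely many translates of $f$ separate $p$ from $ap$. It follows that the stabiliser in $\stab(f)$ of any connected component $C\subset E$ is finitely generated.

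The boundary of a $2$-cell of $\mathcal{C}$ runs through $E$ an even number of times, and always through the same component. So the indicator function of a component $C$ is a cocycle modulo $2$. As $\mathcal{C}$ is simply connected, it is the coboundary of a function $\chi_C:G\to\Z/2\Z$, unique up to a constant. Say that $C$ is \emph{odd} if $\chi_C(g^n)\neq\chi_C(g^{-n})$ for every large $n$.

\begin{claim}
The set of odd components is finite, non-empty and $R_v$-invariant.
\end{claim}

\noindent
Let $\epsilon$ be an edge of $\mathcal{C}$ with endpoints $k,k'$. Then $g^n\epsilon\in E$ if and only if $g^{-n}f$ separates $kp$ from $k'p$, which happens for only finitely many $n$. Now, fix an edge path $\gamma_0$ from $1$ to $g$, and let $\gamma$ be the concatenation of the $g^n\gamma_0$, $n\in\Z$. By the previous observation, $\gamma$ runs through $E$ finitely many times. This number is odd since $f$ separates $g^np$ from $g^{-n}p$ for large $n$. A component is odd exactly when $\gamma$ runs through it an odd number of times, so the odd components form a finite non-empty set.

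Let $h\in R_v$. It fixes $f$ and commutes with $g$. If $\delta$ is an edge path from $1$ to $h$, then $g^n\delta$ avoids $E$ when $|n|$ is large, and then
$$\chi_C(hg^n)=\chi_C(g^nh)=\chi_C(g^n).$$
Since $k\mapsto\chi_C(hk)$ equals $\chi_{h^{-1}C}$ up to a constant, $h^{-1}C$ is odd whenever $C$ is. This proves the claim.

\medskip \noindent
Fix an odd component $C$, and let $Q$ be its stabiliser in $\stab(f)$. By the claim, $Q$ contains a finite-index subgroup of $R_v$. On the other hand, $Q$ is finitely generated and fixes $t(f)=v$, so $Q\le L_v\times R_v$. Its projection to $R_v$ is a finitely generated subgroup of finite index. Hence $R_v$ is finitely generated. $\square$

\section{Finitely presented diagram groups}

Theorem \ref{main1} will be proved by means of the following notion, which makes sense in any group.

\begin{definition}
An \emph{arboreal system} in a group $G$ is a family of subgroups $\cF$ such that:
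\begin{itemize}
	\item[(A1)] $\cF$ contains $G$ and $\{1\}$, and is a finite union of conjugacy classes;
	\item[(A2)] if $H\in\cF$ and $g\in G$ satisfy $gHg^{-1}\le H$, then conjugation by $g$ restricts to an inner automorphism of $H$;
	\item[(A3)] every non-trivial $H\in\cF$ acts cocompactly and without inversions on a tree, so that the vertex and edge stabilisers belong to $\cF_{<H}=\{H'\in\cF\mid H'\subsetneq H\}$ and every member of $\cF_{<H}$ fixes a vertex.
\end{itemize}
\end{definition}

\subsection{From arboreal systems to compact Squier complexes}

\begin{prop}\label{prop:realisation}
A group which admits an arboreal system is a cocompact diagram group.
\end{prop}

\noindent
\textbf{Proof.} Let $\cF$ be an arboreal system in a group $G$, which we may suppose non-trivial. By (A2), inclusion induces a partial order on the conjugacy classes of $\cF$. So we can choose representatives $H_0=\{1\},H_1,\ldots,H_n=G$ of these classes such that $j<i$ whenever a conjugate of $H_j$ is properly contained in $H_i$. Call \emph{conjugation} any morphism $H_k\to H_j$ of the form $h\mapsto ghg^{-1}$ with $g\in G$.

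We construct a finite directed $2$-complex $K$ with vertices $0,\ldots,n$, in which every edge goes from a vertex to a smaller one. We require each complex $S_j=\Sq(K;j,0)$ to be connected, with an identification $\pi_1(S_j)\simeq H_j$ such that:
\begin{itemize}
	\item[$(\ast)$] every conjugation $H_k\to H_j$ is induced, up to an inner automorphism of $H_j$, by the map $S_k\to S_j$, $q\mapsto pq$, for some path $p$ from $j$ to $k$.
\end{itemize}
For $k=j$, the empty path works by (A2). The complex $S_0$ is a point. Suppose that the part of $K$ spanned by $0,\ldots,i-1$ has been constructed. We are going to add edges and cells starting from $i$; this does not modify $S_j$ for $j<i$.

\medskip \noindent
By (A3), $H_i$ is the fundamental group of a finite graph of groups. Conjugating in $G$, we identify the group of each vertex $a$ with some $H_{j(a)}$ and the group of each edge $b$ with some $H_{j(b)}$, where $j(a),j(b)<i$. The edge monomorphisms are then conjugations. For each vertex $a$, add to $K$ an edge $e_a$ from $i$ to $j(a)$. For each edge $b$, with endpoints $a$ and $a'$, let $p$ and $p'$ be paths given by $(\ast)$ for the monomorphisms $H_{j(b)}\to H_{j(a)}$ and $H_{j(b)}\to H_{j(a')}$, and add a cell $f_b$ with sides $e_ap$ and $e_{a'}p'$.

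A cube of $S_i$ consists either of some $e_a$ followed by a cube of $S_{j(a)}$, or of some $f_b$ followed by a cube of $S_{j(b)}$. Thus, $S_i$ is the graph of spaces with vertex spaces $S_{j(a)}$, edge spaces $S_{j(b)}$, and attaching maps $q\mapsto pq$ and $q\mapsto p'q$. For suitable paths between basepoints, these maps induce exactly our edge monomorphisms. So $S_i$ is connected, and van Kampen's theorem gives an isomorphism $\pi_1(S_i)\simeq H_i$ under which $q\mapsto e_aq$ induces the embedding of the vertex group $H_{j(a)}\to H_i$, up to an inner automorphism.

Let $H_k\to H_i$ be a conjugation with $k\neq i$. Its image belongs to $\cF_{<H_i}$, so it fixes a vertex of the tree. Therefore, up to an inner automorphism of $H_i$, our map is a conjugation $H_k\to H_{j(a)}$ followed by the embedding $H_{j(a)}\to H_i$, for some $a$. If the former is induced by the path $p$, the composition is induced by $e_ap$. This proves $(\ast)$ for $j=i$ and completes the construction.

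\medskip \noindent
So $G$ is the fundamental group of $S_n$, which is compact since $K$ contains only finitely many paths. Finally, let $\cP$ be the semigroup presentation whose generators are the edges of $K$ and two letters $y_f,z_f$ for each cell $f$, and whose relations are $\tp(f)=y_f$, $y_f=z_f$, $z_f=\bt(f)$. If $w$ is a path from $n$ to $0$, then $S(\cP,w)$ is obtained from $S_n$ by subdividing each $d$-cube into $3^d$ cubes. $\square$

\subsection{Right centralisers form an arboreal system}

We go back to a diagram group $G=D(\cP,w)$. The main result of this subsection is:

\begin{prop}\label{prop:system}
If $G$ does not contain $F$ and its right centralisers are finitely generated, then they form an arboreal system.
\end{prop}

\noindent
The copies of $F$ come from the next lemma. It is a form of Guba and Sapir's theorem that idempotents produce copies of $F$ \cite{GS99}. We include a short proof, using the two-generator argument familiar from chain groups \cite{KKL19}.

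\begin{lemma}\label{lem:F}
Let $x_0<\cdots<x_4$ be vertices of $T$. Suppose that there is a word $e$ such that, for all $i<j$, some path $p_{ij}$ from $x_i$ to $x_j$ is labelled by $e$. Then $G$ contains $F$.
\end{lemma}

\noindent
\textbf{Proof.} Extend $p_{01}p_{13}$ and $p_{02}p_{23}$ by a common prefix and a common suffix to paths from $\iota$ to $\tau$. These have the same label, so some $a\in G$ sends the first to the second. Then $a\in L_{x_3}$ and $ax_1=x_2$. In the same way, $p_{12}p_{24}$ and $p_{13}p_{34}$ provide $b\in R_{x_1}$ with $bx_2=x_3$.

Set $c=ba$. We have $cx_1=x_3$ and $c^2x_1=cx_3\ge cx_1=x_3$. So, for $k=1,2$, the element $c^kbc^{-k}$ belongs to $R_{x_3}$ and commutes with $a$. Therefore, $A\mapsto c^{-1}$ and $B\mapsto b^{-1}$ define a morphism from
$$F=\langle A,B\mid [AB^{-1},A^{-1}BA],\ [AB^{-1},A^{-2}BA^2]\rangle$$
onto $\langle a,b\rangle$. Its image is not abelian, since $abx_1=x_2$ and $bax_1=x_3$. Every proper quotient of $F$ is abelian \cite[Theorem 4.3]{CFP96}, so this morphism is injective. $\square$

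\medskip \noindent
\textbf{Proof of Proposition \ref{prop:system}.} Let $\cF$ be the family of right centralisers. It contains $G$, which is therefore finitely generated, and it contains $R(G)=\{1\}$. A non-trivial $H\in\cF$ equals $R_v$ for some vertex $v$. By Proposition \ref{prop:endpoints}, $v\le\ell(H)$ and $H\le R_{\ell(H)}\le R_v$. Hence
\begin{equation}\label{eq:tight}
H=R_{\ell(H)}.
\end{equation}
The vertex $\ell(H)$ is the initial vertex of a cell of $\cE(H)\subset\cE(G)$, and $\cE(G)$ is a finite union of $G$-orbits. Together with (\ref{eq:tight}), this proves (A1).

\medskip \noindent
For the rest of the proof, fix a non-trivial $H\in\cF$ and set $u=\ell(H)$, so that $H=R_u$.

Let $g\in G$ satisfy $gHg^{-1}\le H$. Then $u\le\ell(gHg^{-1})=gu$. If $gu=u$, then $g\in L_u\times H$ induces an inner automorphism of $H$. So, to prove (A2), we must exclude $u<gu$.

Suppose $u<gu$, and let $c$ be the label of a path from $u$ to $gu$. For all $m<n$, there is a path labelled by $c^{n-m}$ from $g^mu$ to $g^nu$. For $n\geq 1$, the vertex $g^nu=\ell(g^nHg^{-n})$ is the initial vertex of a cell of $\cE(g^nHg^{-n})\subset\cE(H)$. As $\cE(H)$ is a finite union of $H$-orbits, there exist $1\le m<n$ and $h\in H$ with $hg^mu=g^nu$. But $h$ fixes $u$, so there are two paths from $u$ to $g^nu$ labelled by $c^m$ and $c^n$. By (T2), $c^m=c^n$ modulo $\cP$. If $k\ge m$ is a multiple of $n-m$, the word $e=c^k$ then satisfies $e^2=e$ modulo $\cP$. Set $x_i=g^{ik}u$. For $i<j$, there is a path from $x_i$ to $x_j$ whose label equals $e$ modulo $\cP$. Lifting a derivation by means of (T3), we get one whose label is exactly $e$. By Lemma \ref{lem:F}, $G$ contains $F$, a contradiction. This proves (A2).

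\medskip \noindent
It follows from (A1) and (A2) that the chains of $\cF$ have bounded length. As $\cF$ is stable under finite intersections, every subgroup $Q\le G$ is contained in a smallest member $\overline{Q}$ of $\cF$. We now prove (A3) in two steps.

\begin{claim}\label{claim:cut}
The group $H$ acts without inversions on a tree $\Lambda$, so that every vertex stabiliser is contained in a member of $\cF_{<H}$ and every member of $\cF_{<H}$ fixes a vertex.
\end{claim}

\noindent
Let $N$ be the set of vertices $x\ge u$ such that $R_x$ is not contained in any member of $\cF_{<H}$. It contains $u$, it does not contain $\tau$, and it is downward closed in $[u,\tau]$. So $N$ is an $H$-invariant cut of $[u,\tau]$, and $H$ acts on the tree $\Lambda=\Lambda(N)$ given by Lemma \ref{lem:tree}.

Notice that $H\cap L_x=\{1\}$ for every $x\in N$. Indeed, if $h\in H\cap L_x$ were non-trivial, we would have $r(h)\le x$, hence $R_x\le R(\langle h\rangle)\cap H$. By (\ref{eq:R}), this intersection belongs to $\cF$ and does not contain $h$, which contradicts $x\in N$.

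Let $e$ be an edge of $T[u,\tau]$ leaving $N$, and suppose that $h\in H$ fixes $e$. Write $h=h_1h_2$ with $h_1\in L_{s(e)}$ and $h_2\in R_{s(e)}$. Since $R_{s(e)}\le R_u=H$, we get $h_1\in H\cap L_{s(e)}=\{1\}$. So $h$ fixes a path from $\iota$ to $s(e)$ as well as $e$, hence $h\in R_{t(e)}$. Because $t(e)\notin N$, this shows that the stabiliser of $e$ is contained in a member of $\cF_{<H}$.

Conversely, let $H'\in\cF_{<H}$ be non-trivial, and set $u'=\ell(H')$. Then $u\le u'$, and $R_{u'}=H'$ by (\ref{eq:tight}), so $u'\notin N$. A path from $u$ to $u'$ contains an edge leaving $N$, and this edge is fixed by $H'$. The claim is proved.

\medskip \noindent
The stabilisers of $\Lambda$ need not belong to $\cF$, so we collapse some of its edges. Let $H_a$ be the stabiliser of a vertex $a$ of $\Lambda$. By the claim, $\overline{H_a}$ belongs to $\cF_{<H}$ and fixes a non-empty subtree. Say that $a$ is \emph{closed} if it lies in this subtree, ie., if $H_a=\overline{H_a}$. Otherwise, let $a^+$ be the neighbour of $a$ in the direction of this subtree. The group $H_a$ fixes both $a$ and the subtree, so it fixes $a^+$, and $\overline{H_a}\le\overline{H_{a^+}}$. In case of equality, $a^+$ is closer than $a$ to the fixed subtree of this group. Since chains in $\cF$ are finite, the sequence $a,a^+,a^{++},\ldots$ stops at a closed vertex, which we denote by $\pi(a)$.

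The map $\pi$ is $H$-equivariant, and each of its fibres spans a subtree containing exactly one closed vertex. Collapse each of these subtrees to a point. We obtain a tree $\Lambda'$ on which $H$ acts without inversions. Its vertex stabilisers are the stabilisers of the closed vertices, so they belong to $\cF_{<H}$. An edge stabiliser is the intersection of two vertex stabilisers, so it belongs to $\cF_{<H}$ by (\ref{eq:R}). Every member of $\cF_{<H}$ still fixes a vertex. Finally, since $H$ is finitely generated, $\Lambda'$ contains an invariant subtree on which $H$ acts cocompactly, and a subgroup fixing a vertex of $\Lambda'$ fixes its projection onto this subtree. This proves (A3). $\square$

\subsection{Conclusion}

\noindent
\textbf{Proof of Theorem \ref{main1}.} Compact Squier complexes are special \cite[Theorem 1.2]{Gen18}, so $(i)\Rightarrow(ii)$. If $(ii)$ holds, then $G$ acts geometrically on a CAT(0) space, so it is finitely presented and its elements have finitely generated centralisers \cite[Section III.$\Gamma$.4]{BH99}. Moreover, $G$ has finite cohomological dimension, whereas $F$ contains free abelian groups of infinite rank. So $(ii)$ implies $(iii)$ and $(iv)$. If $(iii)$ or $(iv)$ holds, then the right centralisers of $G$ are finitely generated by Proposition \ref{prop:fg}. They form an arboreal system by Proposition \ref{prop:system}, and $(i)$ follows from Proposition \ref{prop:realisation}. $\square$

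\medskip \noindent
\textbf{Proof of Corollary \ref{cor1}.} The fundamental group of a compact special cube complex embeds into a finitely generated right-angled Artin group and is linear \cite{HW08}. So it has all the listed properties. Conversely, $F$ is finitely generated and not residually finite, so a group containing it has none of the first three properties. As $F$ contains $\Z\wr\Z$, and hence a free abelian group of infinite rank, such a group has none of the last three either (see \cite[Corollary II.7.6]{BH99} for CAT(0) groups). $\square$

\medskip \noindent
\textbf{Proof of Corollary \ref{cor2}.} By Theorem \ref{main1}, $G\simeq D(\cP,w)$ with $S(\cP,w)$ compact. The product decomposition is then \cite[Theorem 1.11]{Gen20}. By \cite[Section 5.5]{Gen20}, if $D(\cP,w)$ is non-trivial, either it contains a contracting isometry of its Farley complex or it is a direct product of two infinite groups. The latter is impossible for an acylindrically hyperbolic group \cite[Section 7]{Osi16}. $\square$

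\begin{ex}\label{ex:bullet}
The group
$$\Z\bullet\Z=\langle a,b,t\mid [a,t^nbt^{-n}]=1,\ n\ge0\rangle$$
is a diagram group \cite[Section 8]{GS97}; see also \cite[Section 5.3]{Gen20}. Setting $a_i=t^iat^{-i}$ and $b_j=t^jbt^{-j}$, we see that it is $A(\Gamma)\rtimes\Z$, where $\Gamma$ is the bipartite graph in which $a_i$ and $b_j$ are adjacent exactly when $i\le j$. So it does not contain $\Z^4$, and a fortiori it contains neither $F$ nor $\Z\wr\Z$. The element $[a_1,b_0]$ is non-trivial. However, if $t$ has order $m$ in a finite quotient, then $b_0$ and $b_m$ have the same image, so $[a_1,b_0]$ dies in this quotient. Thus $\Z\bullet\Z$ is not residually finite. Being finitely generated, it is not linear, and it does not embed into a right-angled Artin group. (The Bestvina--Brady subgroup of a product of two free groups of rank two, with which $\Z\bullet\Z$ is identified in \cite[Section 2.4]{Gen25}, is in fact the proper quotient obtained by imposing the relations for all $n\in\Z$.)
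\end{ex}

\section{Right-angled Artin groups}

This section is dedicated to Theorem \ref{main2}. Both implications rely on the following configuration.

\begin{definition}
A \emph{crown} for a binary relation $\triangleleft$ consists of elements $x_i,y_i$, indexed by $i\in\Z/k\Z$ with $k\ge3$, such that $x_i\triangleleft y_j$ if and only if $j\in\{i,i+1\}$.
\end{definition}

\subsection{Obstructions}

Let $G=D(\cP,w)$. Our first lemma adapts the argument showing that dismantlable lattices contain no crowns \cite{KR74}.

\begin{lemma}\label{lem:crown}
The relation $\le$ on the vertices of $T$ has no crown.
\end{lemma}

\noindent
\textbf{Proof.} By (T1), a crown, together with paths witnessing its relations, would lie in a subcomplex obtained from $\omega$ by attaching finitely many cells one after the other. The vertex poset of such a subcomplex is built from $\{\iota<\tau\}$ by adding one element at a time, without modifying the order on the previous ones. Moreover, each new element $z$ is inserted between two previous elements $z^-<z^+$, in the sense that, for every previous $y$,
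$$z\le y\iff z^+\le y,\qquad y\le z\iff y\le z^-.$$
Consider the first stage at which a crown appears. The $2k$ elements of a crown in a poset are pairwise distinct. Indeed, this is clear for the $x_i$ and for the $y_j$; and $x_i=y_j$ would give $x_{j-1},x_j\le x_i$, so that $\{i,i+1\}$ would be contained in both $\{j-1,j\}$ and $\{j,j+1\}$. So our stage is not the initial one, and the last element $z$ occurs exactly once in the crown. Replacing it with $z^+$ if it is some $x_i$, and with $z^-$ if it is some $y_j$, we get a crown at the previous stage, a contradiction. $\square$

\medskip \noindent
Say that $g\in G\setminus\{1\}$ is \emph{indecomposable} if $g\in L_x\cup R_x$ for every vertex $x$ fixed by $g$. The next lemma is the part we need of Guba and Sapir's description of centralisers \cite[Section 15]{GS97}, which also underlies their treatment of odd cycles in \cite{GS99}. We prove it in our language. Let $C(g)$ denote the centraliser of $g$.

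\begin{lemma}\label{lem:components}
\begin{itemize}
	\item[(i)] Every $g\neq1$ is a product of indecomposable elements lying in the centre of $C(g)$.
	\item[(ii)] If two indecomposable elements $g,h$ generate a copy of $\Z^2$, then $r(g)\le\ell(h)$ or $r(h)\le\ell(g)$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof.} We prove $(i)$ by induction on the number $\nu(g)\ge1$ of $\langle g\rangle$-orbits in $\cE(g)$. If $g$ is indecomposable, there is nothing to prove. Otherwise, $g=g_1g_2$ with $g_1\in L_x$ and $g_2\in R_x$ both non-trivial, for some $x$. These three elements preserve the convex subcomplex $X_x$. Projecting onto it, we see that the sets $\cE(\cdot)$ can be computed from the orbits lying in $X_x=X(\iota,x)\times X(x,\tau)$. As $g_1$ acts only on the first factor and $g_2$ only on the second, we get
$$\cE(g)=\cE(g_1)\sqcup\cE(g_2),\qquad \nu(g)=\nu(g_1)+\nu(g_2).$$
Moreover, $t(f)\le s(f')$ for all $f\in\cE(g_1)$ and $f'\in\cE(g_2)$.

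Let $h\in C(g)$. The subsets $\cE(g_1)$ and $h\cE(g_1)$ of $\cE(g)$ consist of the same finite number of $\langle g\rangle$-orbits. If they were distinct, there would exist $f\in\cE(g_1)\cap h\cE(g_2)$ and $f'\in h\cE(g_1)\cap\cE(g_2)$, hence $t(f)\le s(f')$ and $t(f')\le s(f)$, which is absurd. So $h$ preserves $\cE(g_1)$ and fixes $y=r(g_1)$. Since $g_1\in L_y$, $g_2\in R_y$ and $h\in L_y\times R_y$, it follows that $h$ commutes with $g_1$ and $g_2$. Thus $C(g)\le C(g_i)$. An element of the centre of $C(g_i)$ therefore commutes with all of $C(g)$, including $g$, and lies in the centre of $C(g)$. We conclude by applying the induction hypothesis to $g_1$ and $g_2$.

\medskip \noindent
To prove $(ii)$, set $Z=\langle g,h\rangle$ and $v=r(Z)$. By Lemma \ref{lem:loxodromic}, $Z$ contains an element which is loxodromic on $\Lambda_v$, so $Z$ acts by translations on its axis. The kernel $Z_0$ of this action is non-trivial, and $x=r(Z_0)$ satisfies $x<v$ by the same lemma. The group $Z$ normalises $Z_0$, so it fixes $x$. It is not contained in $L_x$ because $x<r(Z)$, nor in $R_x$ because $Z_0\le L_x$. Hence one of $g,h$ lies in $L_x$ and the other in $R_x$. $\square$

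\begin{prop}\label{prop:necessary}
Let $\Gamma$ be a finite graph. If $A(\Gamma)$ is a diagram group, then $\Gamma$ is a comparability graph with no induced cycle of length at least five.
\end{prop}

\noindent
\textbf{Proof.} Identify $A(\Gamma)$ with $G$. For a vertex $v$ of $\Gamma$, let $\st(v)$ consist of $v$ and its neighbours. We have $C(v)=A(\st(v))$, and the centre of this group is the free abelian group generated by the vertices $u$ with $\st(u)\supset\st(v)$. By Lemma \ref{lem:components}$(i)$, this centre contains an indecomposable element $c_v$ whose coordinate along $v$ is non-zero. By Theorem \ref{thm:servatius}, $C(c_v)=C(v)$. Call two vertices \emph{twins} if they have the same star. Keeping one choice in each class of twins, we obtain indecomposable elements $c_v$ with $C(c_v)=C(v)$, and $c_u=c_v$ whenever $u,v$ are twins.

Suppose that $u$ and $v$ are not twins. Then $c_u$ and $c_v$ commute if and only if $u$ and $v$ are adjacent. In this case they generate a copy of $\Z^2$, since they have different centralisers. By Lemmas \ref{lem:components}$(ii)$ and \ref{lem:stab}, it follows that $u$ and $v$ are adjacent if and only if $r(c_u)\le\ell(c_v)$ or $r(c_v)\le\ell(c_u)$.

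Order each class of twins linearly, and write $u\prec v$ if either $r(c_u)\le\ell(c_v)$, or $u$ precedes $v$ in a class of twins. This is a strict partial order whose comparability graph is $\Gamma$. Along an induced cycle of length at least five, transitivity forces the order to alternate. So such a cycle has even length and defines a crown $(u_i,v_i)$ for $\prec$. It contains no pair of twins, so the vertices $r(c_{u_i})$ and $\ell(c_{v_i})$ form a crown in $T$. This contradicts Lemma \ref{lem:crown}. $\square$

\subsection{Construction}

Together with Proposition \ref{prop:necessary}, the following statement proves Theorem \ref{main2}.

\begin{prop}
Let $\Gamma$ be the comparability graph of a finite poset $(P,\prec)$. If $\Gamma$ has no induced cycle of length at least five, then $A(\Gamma)$ is a cocompact diagram group.
\end{prop}

\noindent
\textbf{Proof.} First, notice that the strict order $\prec$ has no crown $(p_i,q_i)$. Indeed, in a crown, $p_i\preceq p_j$ gives $\{j,j+1\}\subset\{i,i+1\}$, hence $i=j$. The same holds for the $q_i$. Also, $q_j\preceq p_i$ is impossible since it gives $p_j\prec p_i$. So a crown would span an induced cycle of length $2k\ge6$.

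For $p\in P$, set $U(p)=\{q\in P\mid p\prec q\}$. Call \emph{admissible} an intersection of sets of this form, including $P$ itself as the empty intersection. Admissible sets are upward closed, and the empty set is admissible. Let $\cF$ be the family of conjugates of the subgroups $A(W)$ with $W$ admissible. By Proposition \ref{prop:realisation}, it suffices to show that $\cF$ is an arboreal system.

Condition (A1) is clear. If $gA(W')g^{-1}\le A(W)$, then $W'\subset W$, as one sees in the abelianisation. Applying the retraction $\pi_W$, we find that $g$ and $\pi_W(g)$ conjugate the elements of $A(W')$ in the same way. This proves (A2). It also shows that each member of $\cF_{<A(W)}$ is conjugate in $A(W)$ to $A(W')$ for some admissible $W'\subsetneq W$.

\medskip \noindent
To prove (A3), fix a non-empty admissible set $W$. Let $\cU$ be the family of the sets $W\cap U(p)$, $p\in P$, which are different from $W$, and let $W_0$ be their union. Every admissible $W'\subsetneq W$ is contained in a member of $\cU$, and $U(p)\in\cU$ for every $p\in W$.

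\begin{claim}
There is a tree with vertex set $\cU$ in which, for every $q\in W_0$, the members containing $q$ span a subtree.
\end{claim}

\noindent
We may suppose $W_0$ non-empty. Let $\Gamma'$ be the graph on $W_0$ in which two points are adjacent if they lie in a common member of $\cU$. Suppose that $q_1,\ldots,q_k$ is an induced cycle of $\Gamma'$ with $k\ge4$. Choosing members $W\cap U(p_i)$ containing $q_i$ and $q_{i+1}$, we get a crown. So $\Gamma'$ is chordal. Next, suppose that some clique of $\Gamma'$ is not contained in a member of $\cU$, and take a minimal one, say $Q$. It has at least three points $q_1,q_2,q_3$, and members containing the sets $Q\setminus\{q_i\}$ provide a crown with $k=3$. So the maximal cliques of $\Gamma'$ are the maximal members of $\cU$. The maximal cliques of a chordal graph are the vertices of a tree with the required property \cite{Gav74}. It remains to attach each other member of $\cU$, as a leaf, to a maximal member containing it. This proves the claim.

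\medskip \noindent
Put the group $A(U)$ at each vertex $U$ of this tree, and the group $A(U\cap U')$ on each edge $\{U,U'\}$. The members of $\cU$ are upward closed, so two comparable points of $W_0$ lie in a common member. With the claim, this shows that the fundamental group of our tree of groups is $A(W_0)$.

A point $p\in W\setminus W_0$ is minimal in $W$, so its set of neighbours in $W$ is $U(p)\in\cU$. For each such $p$, add a loop at the vertex $U(p)$, with edge group $A(U(p))$ and both monomorphisms equal to the identity. Identifying its stable letter with $p$, we obtain a finite graph of groups with fundamental group $A(W)$. Its vertex and edge groups belong to $\cF_{<A(W)}$, and every member of $\cF_{<A(W)}$ is conjugate into a vertex group. Its Bass--Serre tree satisfies (A3). $\square$

\section{A Tits alternative}

\subsection{Embedding into a semidirect product}

Call \emph{dyadic} an increasing piecewise linear homeomorphism between two compact intervals with dyadic endpoints, which has finitely many breakpoints, all dyadic, and whose slopes are powers of $2$. There is such a homeomorphism between any two such intervals, and $F$ is the group of dyadic homeomorphisms of $[0,1]$ \cite{CFP96}.

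Fix $G=D(\cP,w)$. Let $\Omega$ be the graph whose vertices are the pairs $(u=v,c)$, where $u=v$ is a relation of $\cP$ and $c$ a dyadic homeomorphism from $[0,|u|]$ onto a subinterval of $[0,1]$. The \emph{interval} of this vertex is the interior of the image of $c$. Two vertices are adjacent if their intervals are disjoint. The group $F$ acts on $\Omega$ by post-composition, and so on $A=A(\Omega)$. An element of $F$ fixes a vertex if and only if it is the identity on its interval. Let $Y$ be the universal cover of the Salvetti complex of $A$. Its vertex set is $A$, and $A\rtimes F$ acts on it by $(a,\sigma)\cdot y=a\sigma(y)$.

The following embedding is essentially due to Guba and Sapir \cite{GS06b}. We give a proof since we need this precise form.

\begin{prop}\label{prop:embedding}
The group $G$ embeds into $A\rtimes F$.
\end{prop}

\noindent
\textbf{Proof.} For each relation $u=v$, fix a dyadic homeomorphism $\lambda_{u=v}:[0,|v|]\to[0,|u|]$. We associate to each edge $e$ of $T$ a dyadic homeomorphism $c_e$ from $[0,1]$ onto a subinterval of $[0,1]$. For a path $p=e_1\cdots e_n$, let $c_p$ be the map on $[0,n]$ obtained by concatenating the $c_{e_i}$. We choose for $c_\omega$ any dyadic homeomorphism $[0,|w|]\to[0,1]$, and we impose
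$$c_{\bt(f)}=c_{\tp(f)}\circ\lambda_{u=v}$$
for each cell $f$ labelled by $u=v$. By (T1), this determines all the $c_e$. Moreover, each vertex $x$ of $T$ receives a position $\theta(x)\in[0,1]$ such that $c_e$ has image $[\theta(s(e)),\theta(t(e))]$. So $c_p$ is a dyadic homeomorphism onto $[0,1]$ for every vertex $p$ of $X$.

For $g\in G$, set $\rho(g)=c_{g\omega}\circ c_\omega^{-1}\in F$. The families $(c_{ge})_e$ and $(\rho(g)\circ c_e)_e$ agree on $\omega$ and satisfy the same recursion, so they coincide. It follows that $\rho$ is a morphism.

Orient each edge $p_0fp_1$ of $X$ from $p_0\tp(f)p_1$ to $p_0\bt(f)p_1$, and label it by the vertex $(u=v,c_{\tp(f)})$ of $\Omega$, where $u=v$ is the label of $f$. An edge at a vertex $p$ of $X$ is determined by its label and its orientation: the interval of the label determines the modified subpath of $p$, and then (T3) determines the cell. Two edges at $p$ span a square if and only if the modified subpaths have no common edge, ie., if and only if their labels are adjacent. Thus the labelling defines a local isometry from $X$ to the Salvetti complex. It lifts to an embedding $\beta:X\to Y$ with $\beta(\omega)=1$. Since $g$ acts on labels by $\rho(g)$, we have $\beta(gp)=\beta(g\omega)\,\rho(g)(\beta(p))$ for every vertex $p$. Therefore, $g\mapsto(\beta(g\omega),\rho(g))$ is an injective morphism. $\square$

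\medskip \noindent
From now on, let $H$ be any subgroup of $A\rtimes F$, let $\rho:A\rtimes F\to F$ be the projection, and set $N=H\cap A$. Theorem \ref{main3} follows from Proposition \ref{prop:embedding} and from Propositions \ref{prop:abelian} and \ref{prop:nonabelian} below.

\subsection{Abelian kernel}

\begin{prop}\label{prop:abelian}
If $N$ is abelian, then $H$ embeds into $F$.
\end{prop}

\noindent
\textbf{Proof.} Let $\cZ^{\pm}$ be the set of the pure factors of the non-trivial elements of $N$. Pure factors are respected by inner automorphisms and by automorphisms of $\Omega$, so $H$ acts on $\cZ^\pm$ by conjugation. For $z\in\cZ^\pm$, let $I_z$ be the union of the intervals of the vertices of $\supp(z)$. We have $I_{hzh^{-1}}=\rho(h)I_z$ for every $h\in H$. By Theorem \ref{thm:servatius}, the elements of $\cZ^\pm$ pairwise commute, and $I_z\cap I_{z'}=\emptyset$ unless $z'=z^{\pm1}$.

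\begin{claim}
If $h\in H$ and $z\in\cZ^\pm$ satisfy $hzh^{-1}=z^{\pm1}$, then $\rho(h)$ is the identity on $I_z$ and $hzh^{-1}=z$.
\end{claim}

\noindent
The element $\sigma=\rho(h)$ permutes the finite set $\supp(z)$, so one of its positive powers is the identity on $I_z$. A periodic point of an increasing homeomorphism is fixed, so $\sigma$ itself is the identity on $I_z$, and it fixes every vertex of $\supp(z)$. Hence $\sigma(z)$, and so $hzh^{-1}$, is conjugate to $z$ in $A$. This excludes $hzh^{-1}=z^{-1}$ and proves the claim.

\medskip \noindent
Consequently, there is an $H$-invariant subset $\cZ\subset\cZ^\pm$ containing exactly one element of each pair $\{z,z^{-1}\}$. We can also find non-trivial elements $\varphi_z\in F$, $z\in\cZ$, such that $\varphi_z$ is supported in $I_z$ and
\begin{equation}\label{eq:bumps}
\varphi_{hzh^{-1}}=\rho(h)\varphi_z\rho(h)^{-1}\quad\text{for all } h\in H.
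\end{equation}
Indeed, choose $\varphi_z$ arbitrarily for one $z$ in each orbit. By the claim, the image in $F$ of the stabiliser of $z$ commutes with $\varphi_z$, so (\ref{eq:bumps}) defines the other elements unambiguously. Having disjoint supports, the $\varphi_z$ form a basis of a free abelian group.

\medskip \noindent
The idea is now to record the exponent of $z$ by a power of $\varphi_z$. For this, we need to extend the exponents from $N$ to a cocycle on $H$, which we do by counting hyperplanes. For $z\in\cZ$, let $\mathfrak{h}_z$ be the set of halfspaces $D$ of $Y$ such that, for every vertex $y$, we have $z^ny\in D$ and $z^{-n}y\notin D$ when $n$ is large. The element $z$ translates a combinatorial geodesic, or \emph{axis}, whose edges are labelled by vertices of $\supp(z)$. The halfspaces of $\mathfrak{h}_z$ are exactly those which this axis enters. Indeed, one inclusion is obtained by taking $y$ on the axis. Conversely, if a hyperplane $J$ crosses the axis, then the $z^nJ$ are pairwise distinct; so, for any two vertices $y,y'$, it separates $z^ny$ from $z^ny'$ for only finitely many $n$.

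For two vertices $y,y'$ of $Y$, set
$$d_z(y,y')=\sum_{D\in\mathfrak{h}_z}\left(\mathbf{1}_D(y')-\mathbf{1}_D(y)\right).$$
This is a finite sum, and it vanishes for all but finitely many $z\in\cZ$ because their supports are pairwise disjoint. Moreover,
\begin{equation}\label{eq:cocycle}
d_z(y,y'')=d_z(y,y')+d_z(y',y''),\qquad d_{hzh^{-1}}(hy,hy')=d_z(y,y')
\end{equation}
for all $h\in H$. Let $o$ be a base vertex of $Y$, and define $\Phi:H\to F$ by
$$\Phi(h)=\Big(\prod_{z\in\cZ}\varphi_z^{\,d_z(o,ho)}\Big)\,\rho(h).$$
By (\ref{eq:cocycle}), $d_z(o,hh'o)=d_z(o,ho)+d_{h^{-1}zh}(o,h'o)$. Together with (\ref{eq:bumps}), this shows that $\Phi$ is a morphism.

The centraliser of $z$ in $A$ preserves $\mathfrak{h}_z$. So $a\mapsto d_z(y,ay)$ is a morphism from this centraliser to $\Z$, which does not depend on $y$. Taking $y$ on the axis of $z'\in\cZ$, we see that it is positive on $z'$ if $z'=z$, and zero otherwise. A non-trivial element of $N$ is a product of non-zero powers of distinct elements of $\cZ$, so its image under $\Phi$ is non-trivial. Therefore, $(\rho,\Phi):H\to F\times F$ is injective. Since $F\times F$ embeds into $F$, as the stabiliser of $1/2$, this concludes the proof. $\square$

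\subsection{Non-abelian kernel}

\begin{prop}\label{prop:nonabelian}
If $N$ is not abelian, then $H$ is SQ-universal.
\end{prop}

\noindent
The group $H$ need not be acylindrically hyperbolic, as shown by the wreath product of a non-abelian free group with $\Z$. Instead, we apply small cancellation in a finitely generated retract of $A$, and then transport the result by $\rho(H)$. Passing to a minimal retract is an idea used by Antol\'in and Minasyan in \cite{AM15}. We need the fact that acylindrically hyperbolic groups are SQ-universal (\cite{DGO17}, \cite[Theorem 8.1]{Osi16}), and the following special case of a theorem of Hull.

\begin{thm}\label{thm:hull}\emph{\cite[Theorem 1.5]{Hul16}}
Let $A_0$ be a finitely generated torsion-free group acting acylindrically and coboundedly on a hyperbolic graph, and let $B\le A_0$ be a subgroup whose action is non-elementary. Then $A_0$ has an acylindrically hyperbolic quotient onto which $B$ surjects.
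\end{thm}

\noindent
\textbf{Proof of Proposition \ref{prop:nonabelian}.} Let $\Theta$ be a finite set of vertices of $\Omega$, of minimal cardinality, such that $\pi_\Theta(N)$ is not abelian. Set $M=[N,N]$, which is a normal subgroup of $H$. By minimality,
\begin{equation}\label{eq:minimal}
\pi_{\Theta'}(M)=\{1\}\quad\text{whenever } \#\Theta'<\#\Theta,
\end{equation}
and $\Theta$ does not span a join. The group $\pi_\Theta(N)$ contains a non-abelian free group, hence so does its commutator subgroup $B=\pi_\Theta(M)$. By (\ref{eq:minimal}), every non-trivial element of $B$ has support $\Theta$.

The group $A(\Theta)$ acts acylindrically and coboundedly on a hyperbolic graph, so that the elements with support $\Theta$ are loxodromic. If $\Theta$ spans a connected graph, one can take the extension graph \cite{KK14}. Otherwise, one takes the Bass--Serre tree of a free splitting $A(\Theta_1)\ast A(\Theta_2)$. Since $B$ contains a loxodromic element and is not virtually cyclic, its action is non-elementary \cite[Theorem 1.1]{Osi16}. So Theorem \ref{thm:hull} applies, and $A(\Theta)$ has an SQ-universal quotient onto which $B$ surjects.

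\medskip \noindent
Every countable group embeds into a countable simple group \cite[Section IV.3]{LS77}, so it suffices to embed a given countable simple group $S$ into a quotient of $H$. By the above, $S$ embeds into a quotient of $A(\Theta)$ onto which $B$ surjects. Divide this quotient by a normal subgroup which is maximal among those intersecting $S$ trivially. We obtain a group $Q$ in which every non-trivial normal subgroup contains $S$, and a morphism $\psi:A\to Q$ which factors through $\pi_\Theta$ and satisfies $\psi(M)=Q$. Consider the set of morphisms
$$\Psi=\{\psi\circ\sigma\mid\sigma\in\rho(H)\}.$$

\begin{claim}
Every morphism of $\Psi$ sends $M$ onto $Q$, and every element of $M$ is killed by all but finitely many of them.
\end{claim}

\noindent
If $(a,\sigma)\in H$, then $a\sigma(M)a^{-1}=M$, hence $\psi(\sigma(M))=\psi(a)^{-1}Q\psi(a)=Q$. Next, notice that $\pi_\Theta\circ\sigma=\sigma\circ\pi_{\sigma^{-1}\Theta}$, so $\psi\circ\sigma$ depends only on the restriction of $\sigma^{-1}$ to $\Theta$. Let $m\in M$, and let $\Xi$ be a finite set of vertices with $m\in A(\Xi)$. If $\psi(\sigma(m))\neq1$, then
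$$\pi_{\sigma^{-1}\Theta\cap\Xi}(m)=\pi_{\sigma^{-1}\Theta}(m)\neq1,$$
and (\ref{eq:minimal}) forces $\sigma^{-1}\Theta\subset\Xi$. There are only finitely many maps $\Theta\to\Xi$, so the claim follows.

\medskip \noindent
Let $M_0$ be the subgroup of the elements of $M$ killed by all the morphisms of $\Psi$. It is normal in $H$, because $\Psi$ is stable under pre-composition by $\rho(H)$. By the claim, $M/M_0$ is a subgroup of the direct sum $\bigoplus_\Psi Q$ which surjects onto each factor. Choose a non-trivial element of $M/M_0$ with as few non-trivial coordinates as possible, and let $\Psi_0$ be the set of these coordinates. The elements of $M/M_0$ which are trivial outside $\Psi_0$ form a non-trivial normal subgroup $E$ of $M/M_0$. By minimality, the projection onto any coordinate of $\Psi_0$ is injective on $E$. Its image is a non-trivial normal subgroup of $Q$, so it contains $S$. Therefore, $S$ embeds into $E\le H/M_0$. $\square$

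\end{document}
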